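\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniqueness and stability of a phaseless inverse scattering problem for the 3-D Helmholtz equation at a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded measurable, possibly absorbing, medium is illuminated by one point source at a time, at one fixed frequency. We prove that the modulus of the total field determines the medium when sources and receivers lie on one $C^1$ surface enclosing it, or on any two smooth surfaces enclosing it. If the surfaces are analytic, arbitrarily small pieces of them suffice. No superposition of sources, reference scatterer or condition on geodesics is used. On one analytic surface the phase is recovered with H\"older stability, and the medium with logarithmic stability.
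\end{abstract}

\textbf{Keywords}: phaseless inverse scattering, fixed frequency, point sources, uniqueness, stability

\textbf{2020 Mathematics Subject Classification}: 35R30, 35J05, 78A46

\section{Introduction}

Detectors of light and X-rays record the intensity of a wave and lose its phase. Uniqueness theorems for the resulting inverse problems usually make up for this loss with additional data, such as an interval of frequencies or the interference of two incident waves. We show that, for point sources and closed measurement surfaces, no additional data are needed.

Fix a wave number $k>0$ and a bounded domain $\Omega\subset\R^3$. We call a complex valued coefficient $c$ \emph{admissible} if
\begin{equation}\label{adm}
c=1+\beta\in L^\infty(\R^3),\qquad \Im c\ge0,\qquad \beta=0\ \text{ outside }\Omega .
\end{equation}
Let $E$ be the unbounded component of $\R^3\setminus\ov\Omega$. For $y\in E$ let $u(x,y)$ solve
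\begin{equation}\label{helm}
\Delta u+k^2c(x)u=-\delta(x-y)\ \text{ in }\R^3,\qquad
\partial_{|x|}u-iku=o(|x|^{-1})\ \text{ as }|x|\to\infty .
\end{equation}
Solutions satisfying the last condition are called radiating. We say that $S$ \emph{encloses} $\Omega$ if $S$ is a compact connected $C^1$ surface without boundary and $\ov\Omega$ lies in the bounded component of $\R^3\setminus S$. In this case $S\subset E$. On real domains, ``analytic'' means real analytic.

\medskip
\textbf{Phaseless Inverse Scattering Problem (PISP).} Let $S_1$ and $S_2$ enclose $\Omega$. Determine $c$ from the values $|u(x,y)|$, given at one wave number $k$ for the pairs $x\ne y$ in $S_1\times S_2$ or in a part of this set.
\medskip

Throughout the paper $c_1,c_2$ are admissible and $u_1,u_2$ are the corresponding solutions of \eqref{helm}. Our main results are the following.

\begin{theorem}\label{T1}
Let the $C^1$ surface $S$ enclose $\Omega$ and let $\omega>0$. If
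\[
|u_1(x,y)|=|u_2(x,y)|\quad\text{for all }x,y\in S\text{ with }0<|x-y|<\omega,
\]
then $c_1=c_2$.
\end{theorem}

In the next theorem the receivers may be far from all the sources.

\begin{theorem}\label{T2}
Let $S_1$ and $S_2$ enclose $\Omega$. They may coincide, intersect or be disjoint. Let $\Gamma_j\subset S_j$ be nonempty and relatively open, and suppose that
\begin{equation}\label{data}
|u_1(x,y)|=|u_2(x,y)|\quad\text{for all }x\in\Gamma_1,\ y\in\Gamma_2,\ x\neq y .
\end{equation}
Then $c_1=c_2$ in each of the following cases:

\textup{(a)} $S_1$ and $S_2$ are analytic;

\textup{(b)} $S_1$ and $S_2$ are of class $C^\infty$, $\Gamma_1=S_1$ and $\Gamma_2=S_2$.
\end{theorem}

\begin{theorem}\label{T3}
Let the analytic surface $S$ enclose $\Omega$, let $\Gamma_1,\Gamma_2\subset S$ be nonempty and relatively open, and let $M\ge1$. There are $C,\alpha>0$, depending only on $k,\Omega,S,\Gamma_1,\Gamma_2,M$, with the following property. If $\|c_j\|_{L^\infty}\le M$, $0<\varepsilon<1/2$ and $\bigl||u_1|-|u_2|\bigr|\le\varepsilon$ for all $x\in\Gamma_1$, $y\in\Gamma_2$, $x\ne y$, then
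\[
\sup_{x,y\in S,\ x\ne y}|u_1(x,y)-u_2(x,y)|\le C\varepsilon^\alpha,\qquad
\|c_1-c_2\|_{H^{-2}(\R^3)}\le \frac{C}{|\log\varepsilon|}.
\]
\end{theorem}

Analyticity cannot be weakened to $C^\infty$ in Theorem \ref{T2}(a). Indeed, let $\Omega$ be a ball and take a plane through its center. There is a smooth nonconvex surface which encloses $\Omega$ and contains a piece $\Gamma$ of this plane. Any coefficient and its mirror image in the plane give the same $u$ on $\Gamma\times\Gamma$.

Our starting point is Theorem 1 of Klibanov \cite{K}. It determines $c$ from $|u|$ given for all $y\in S$, all $x$ in the ball $|x-y|<\omega$ and all $k$ in an interval. It assumes that $c\in C^{15}$, that $c\ge1$, and that any two points are joined by exactly one geodesic of the metric $c\,|dx|^2$. Theorem \ref{T1} removes these three assumptions, keeps the $C^1$ regularity of $S$, and uses a subset of the data depending on four variables instead of six. (If the surface in \cite{K} is disconnected, take its outer component.) The problem is still overdetermined by one variable. The theorem of \cite{K} also recovers the phase at a single pair $(x,y)$ from the dependence on $k$. We do not extend that assertion: we recover the phase at each $k$ separately, from the dependence on $x$ and $y$. Later results which use a continuum of frequencies include \cite{KR,RY}.

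At a fixed frequency, the closest results known to us are those of Xu, Zhang and Zhang \cite{XZZ} and of Zhang, Sun, Guo and Liu \cite{ZSGL}. They treat both media and obstacles, and their data contain the intensities produced by \emph{two} point sources acting together. In \cite{XZZ} the measurements are made on two spheres. Superpositions of plane waves are used in \cite{X}. For media, Theorem \ref{T1} shows that neither the superpositions nor the second sphere of \cite{XZZ} is needed.

Without superpositions, Novikov \cite{N1,N2} recovers the phase for an incident plane wave from the asymptotics of the intensity at infinity. This applies to data which continue analytically to infinity, for example on a piece of a ray or of a plane, or in an open subset of $\R^3$. Cheng and Xu \cite{CX} use this method for biharmonic waves, with point sources and receivers filling an open set. Novikov and Sivkin \cite{NS} give approximate formulas of the same kind for a spherical incident wave. Data on a closed surface do not continue to infinity. We know of no earlier uniqueness theorem for a general medium with such data, one frequency and single point sources.

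Our proofs use the branching of $|x-y|$ at the complex points where $(x-y)\cdot(x-y)=0$. When $S_1$ and $S_2$ are disjoint, these points may be far from the real surface $S_1$. We show that the equality of the data forces the outer surface to continue as a complex variety, and that this variety reaches the branch points by the maximum principle. The continuation of solutions to $\C^3$ and its description by circles are classical \cite{L}. The alternative ``$u_1=u_2$ or $u_1=\ov{u_2}$'', to which we are led, also occurs in \cite{XZZ,ZSGL}, where it comes from the interference data. Once the phase is known, we use the method of Sylvester and Uhlmann \cite{SU} in the quantitative form of Alessandrini \cite{A}; uniqueness with the phase is due to \cite{Na,N0}.

Section 2 contains the lemmata. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\section{Lemmata}

We write $r=|x-y|$, $K=\ov\Omega$ and $O_R=\{x:|x|<R\}$. The dot product on $\C^3$ is bilinear.

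\subsection{The function $u(x,y)$ for real arguments}

Let $u_0(x,y)=e^{ikr}/(4\pi r)$ and $(L_cv)(x)=k^2\int_\Omega u_0(x,t)\beta(t)v(t)\,dt$. The operator $L_c$ is compact in $C(K)$, and $I-L_c$ is invertible by Rellich's lemma and unique continuation \cite[Chapter 8]{CK}. We have $u=u_0+u_{sc}$, where
\begin{equation}\label{LS}
u_{sc}(x,y)=k^2\int_\Omega u_0(x,t)\beta(t)u(t,y)\,dt,\qquad u(\cdot,y)|_K=(I-L_c)^{-1}u_0(\cdot,y).
\end{equation}
Put
\[
h(x,y)=u(x,y)-\frac{\cos kr}{4\pi r}=\frac{i\sin kr}{4\pi r}+u_{sc}(x,y).
\]

\begin{lemma}\label{L1}
The function $h$ is symmetric and analytic in $E\times E$, and $\Im h(y,y)>0$ for all $y\in E$.
\end{lemma}

\begin{proof}
Symmetry is the reciprocity relation, and analyticity follows from \eqref{LS}. Let $u_\infty$ be the far field pattern of $u(\cdot,y)$. Green's formula in a large ball with a small ball around $y$ removed gives, in the limit,
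\[
\Im h(y,y)=k\int_{\mathbb S^2}|u_\infty|^2+k^2\int_\Omega \Im c\,|u(t,y)|^2dt .
\]
If $u_\infty=0$, then $u(\cdot,y)=0$ in $E\setminus\{y\}$ by Rellich's lemma. This is impossible because of the singularity at $y$.
\end{proof}

Let $h_j$ correspond to $c_j$, and put $w=h_1-h_2=u_1-u_2$. In each variable $w$ is a radiating solution of $\Delta w+k^2w=0$ in $E$. Our basic identity is
\begin{equation}\label{AB}
r\bigl(|u_1|^2-|u_2|^2\bigr)=A+rB,\qquad A=\frac{\cos kr}{2\pi}\Re w,\quad B=|h_1|^2-|h_2|^2 .
\end{equation}
The functions $A$ and $B$ are analytic in $E\times E$, whereas $r$ is not. Our aim is to show that $A$ and $B$ vanish separately, because
\begin{equation}\label{alt}
A=B=0,\ \cos kr\ne0\quad\Longrightarrow\quad \Re h_1=\Re h_2,\quad(\Im h_1)^2=(\Im h_2)^2 .
\end{equation}

The next lemma is the known result for data with the phase \cite{A,Na,N0,SU}, in the form that we need.

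\begin{lemma}\label{L2}
Let $K\subset O_R$ and $\|c_j\|_{L^\infty}\le M$. Let $\delta$ be the maximum of $|w(x,y)|$ over $R\le|x|,|y|\le2R$. There are $C$ and $\tau_0$, depending only on $k,R,M$, such that
\begin{equation}\label{log}
\|c_1-c_2\|_{H^{-2}(\R^3)}\le C\bigl(\tau^{-1}+\delta e^{C\tau}\bigr)\quad\text{for all }\tau\ge\tau_0 .
\end{equation}
If $S_1,S_2$ enclose $\Omega$ and $w=0$ on $S_1\times S_2$, then $c_1=c_2$.
\end{lemma}

\begin{proof}
Green's formula gives $w(x,y)=k^2\int(c_1-c_2)(t)u_1(t,x)u_2(t,y)\,dt$. Let $U_j\in H^1(O_{3R})$ solve $\Delta U_j+k^2c_jU_j=0$. Take $\chi\in C_0^\infty(O_{2R})$ equal to $1$ on $O_R$, and put $f_j=-(\Delta+k^2c_j)(\chi U_j)$. Then $f_j$ is supported in $R\le|x|\le 2R$ and $\chi U_j=\int u_j(\cdot,x)f_j(x)\,dx$. Hence
\[
k^2\Bigl|\int(c_1-c_2)U_1U_2\Bigr|=\Bigl|\iint w(x,y)f_1(x)f_2(y)\,dx\,dy\Bigr|\le C\delta\|U_1\|_{H^1}\|U_2\|_{H^1}.
\]
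By \cite{SU}, for $\zeta_j\in\C^3$ with $\zeta_j\cdot\zeta_j=0$ and $|\zeta_j|=\tau\ge\tau_0$ there are solutions $U_j=e^{\zeta_j\cdot x}(1+p_j)$ with $\tau\|p_j\|_{L^2}+\|\nabla p_j\|_{L^2}\le C$. For real $\xi$ with $|\xi|\le\tau$ we can arrange that $\zeta_1+\zeta_2=-i\xi$. So the Fourier transform of $c_1-c_2$ is bounded by $C(\tau^{-1}+\delta e^{C\tau})$ for $|\xi|\le\tau$. The frequencies $|\xi|>\tau$ contribute at most $C\tau^{-2}$ to the $H^{-2}$ norm, and \eqref{log} follows.

A radiating solution in $E$ which vanishes on a surface enclosing $\Omega$ has zero flux, so it vanishes in $E$ by Rellich's lemma. If $w=0$ on $S_1\times S_2$, we use this in $x$ and then in $y$, and obtain $\delta=0$. It remains to let $\tau\to\infty$.
\end{proof}

\subsection{Continuation to complex receivers}

For $z=\xi+i\eta\in\C^3$ and $t\in\R^3$ put
\[
q_t(z)=(z-t)\cdot(z-t),\qquad T(z)=\{t\in\R^3:q_t(z)=0\}.
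\]
The set $T(z)$ is the circle with center $\xi$ and radius $|\eta|$ in the plane orthogonal to $\eta$. It reduces to the point $z$ if $z$ is real, and it depends continuously on $z$. Define
\[
H=\{z:T(z)\cap K=\varnothing\},\qquad
X=\{(z,\rho)\in H\times C(K):\ \rho(t)^2=q_t(z)\text{ for all }t\in K\},
\]
and let $\pi(z,\rho)=z$. Since $K$ is connected, each fiber of $\pi$ is empty or has two points. For $z$ near $z_0\in H$, multiplication by the principal value of $(q_t(z)/q_t(z_0))^{1/2}$ identifies the fibers over $z_0$ and $z$. Hence $X$ is a complex manifold with local coordinate $z$, and $\pi:X\to H$ is proper. We regard $q_t$ as a function on $X$, and $E$ as a subset of $X$ by means of $x\mapsto(x,|x-\cdot|)$.

Replace $|x-t|$ by $\rho(t)$ in the first formula of \eqref{LS} and in its complex conjugate. This extends $u_{sc}(\cdot,y)$ and $\ov{u_{sc}(\cdot,y)}$ from $E$ to holomorphic functions on $X$. The functions $\cos kr$ and $r^{-1}\sin kr$ are entire in $r^2=q_y(x)$. Thus $A(\cdot,y)$ and $B(\cdot,y)$ extend to holomorphic functions $A_y$ and $B_y$ on $X$, which depend continuously on $y\in E$. For a set $\Sigma\subset E$ let
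\[
Y(\Sigma)=\{\zeta\in X:\ A_y(\zeta)^2=q_y(\zeta)B_y(\zeta)^2\text{ for all }y\in\Sigma\}.
\]
If $\Sigma_1,\Sigma_2\subset E$ are $C^1$ surfaces, not necessarily closed, then \eqref{AB} and continuity give
\begin{equation}\label{incl}
|u_1|=|u_2|\text{ on }\Sigma_1\times\Sigma_2\text{ for }x\ne y\quad\Longrightarrow\quad\Sigma_1\subset Y(\Sigma_2).
\end{equation}

We use the following standard facts \cite{Ch}. The common zero set of any family of holomorphic functions is a complex analytic set, so $Y(\Sigma)$ is one. Such a set is a locally finite union of its irreducible components. Each component $Z$ is closed and connected. A holomorphic function whose modulus attains its maximum over $Z$ is constant on $Z$. Finally, if $F_1,F_2$ are holomorphic and neither vanishes identically on $Z$, then for every $\zeta_0\in Z$ there is a holomorphic map $\gamma$ of the unit disc into $Z$ with $\gamma(0)=\zeta_0$ and $(F_1F_2)\circ\gamma\not\equiv0$.

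\begin{lemma}\label{L3}
Let $\Sigma\subset E$ be a $C^1$ surface and let $Z$ be an irreducible component of $Y(\Sigma)$. Let $\Sigma_Z$ be the set of those $y\in\Sigma$ for which $q_y$ vanishes somewhere, but not everywhere, on $Z$. Then $\Sigma_Z$ is open in $\Sigma$, and $A_y=B_y=0$ on $Z$ for every $y\in\Sigma_Z$.
\end{lemma}

\begin{proof}
Let $y_0\in\Sigma_Z$. Choose a disc $\gamma$ in $Z$ with $q_{y_0}(\gamma(0))=0$ and $q_{y_0}\circ\gamma\not\equiv0$. By Hurwitz's theorem, for all $y$ in a neighborhood $\Sigma'$ of $y_0$ in $\Sigma$ the function $f_y=q_y\circ\gamma$ has a zero and is not identically zero. So $\Sigma_Z$ is open.

Suppose that $B_{y_0}\not\equiv0$ on $Z$. Then $\gamma$ and $\Sigma'$ can be chosen so that also $B_y\circ\gamma\not\equiv0$ for all $y\in\Sigma'$. Since $(A_y\circ\gamma)^2=f_y\,(B_y\circ\gamma)^2$, all zeros of all the functions $f_y$, $y\in\Sigma'$, have even multiplicity. Let $m\ge2$ be the least of these multiplicities, attained at a zero $s_1$ of $f_{y_1}$. For $y\in\Sigma'$ near $y_1$, the function $f_y$ has exactly $m$ zeros, counted with multiplicity, inside a fixed small circle around $s_1$. By the minimality of $m$ they merge into one point
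\[
s(y)=\frac1{2\pi i m}\oint \frac{s\,f_y'(s)}{f_y(s)}\,ds ,
\]
which is a $C^1$ function of $y$.

Put $z(s)=\pi(\gamma(s))$. Differentiate the identity $f_y(s(y))=0$ along a vector $e$ tangent to $\Sigma$ at $y$. As $f_y'(s(y))=0$, we get $(z(s(y))-y)\cdot e=0$. Therefore $z(s(y))-y=\lambda\nu$, where $\lambda\in\C$ and $\nu$ is a real unit normal to $\Sigma$. But $\lambda^2=f_y(s(y))=0$. Thus $z(s(y))=y$ on an open piece of $\Sigma$. Differentiating this identity, we see that every tangent vector at $y$ is a complex multiple of $z'(s(y))$. This is impossible, since two linearly independent real vectors remain independent over $\C$. Hence $B_{y_0}=0$ on $Z$, and then $A_{y_0}=0$ on $Z$ as well.
\end{proof}

\begin{lemma}\label{L4}
Let the $C^1$ surfaces $\Sigma_1,\Sigma_2\subset E$ have a common point $p$, and let $|u_1|=|u_2|$ on $\Sigma_1\times\Sigma_2$ for $x\ne y$. Then $w=0$ in a neighborhood of $(p,p)$ in $\Sigma_1\times\Sigma_2$.
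\end{lemma}

\begin{proof}
By \eqref{incl}, a neighborhood of $p$ in $\Sigma_1$ is covered by finitely many irreducible components of $Y(\Sigma_2)$, all passing through $p$. A component on which $q_p\equiv0$ contains no point of $\Sigma_1$ other than $p$. For each of the other components $Z$ we have $p\in(\Sigma_2)_Z$. By Lemma \ref{L3} and continuity, $A=B=0$ near $(p,p)$ in $\Sigma_1\times\Sigma_2$. Near this point $\cos kr>0$, and $\Im h_1$, $\Im h_2$ are positive by Lemma \ref{L1}. So \eqref{alt} gives $h_1=h_2$.
\end{proof}

For disjoint surfaces, the common point is replaced by a complex point supplied by the next lemma.

\begin{lemma}\label{L5}
Let $S$ enclose $\Omega$ and let $G$ be the bounded component of $\R^3\setminus S$. Suppose that an irreducible component $Z$ of $Y(S)$ contains two distinct points $x',x''$ of $\R^3\setminus\ov G\subset E$. Then $S_Z\ne\varnothing$.
\end{lemma}

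\begin{proof}
Suppose that $S_Z=\varnothing$. For $y\in S$ we have $q_y(x')\neq0$, so $q_y$ has no zeros on $Z$. In other words, no circle $T(\pi\zeta)$ with $\zeta\in Z$ meets $S$. Each of these circles therefore lies either in $G$ or outside $\ov G$, and both conditions are open in $\zeta$. Since $Z$ is connected and $T(x')=\{x'\}$, all of them lie outside $\ov G$. So $\pi(Z)$ is contained in the set $\{z:T(z)\cap G=\varnothing\}$, which is closed in $\C^3$ and lies in $H$. As $\pi:X\to H$ is proper, the sets $\{\zeta\in Z:|\pi\zeta|\le R\}$ are compact.

Fix $t\in\Omega$. The largest and the smallest distances $d_\pm$ from $t$ to the points of $T(z)$ satisfy $d_\pm^2=|z-t|^2\pm2|(\xi-t)\times\eta|$, where $|z-t|^2=|\xi-t|^2+|\eta|^2$. Also
\[
|q_t(z)|^2=\bigl(|\xi-t|^2-|\eta|^2\bigr)^2+4\bigl((\xi-t)\cdot\eta\bigr)^2=d_-^2d_+^2 .
\]
Consequently
\[
|q_t(z)|\ge\operatorname{dist}(t,S)\,|z-t|\quad\text{for }z\in\pi(Z).
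\]
The function $1/q_t$ is holomorphic on $X$. By this inequality and the compactness just proved, its modulus attains a maximum over $Z$. Hence $q_t$ is constant on $Z$, and $|x'-t|=|x''-t|$. This cannot hold for all $t$ in the open set $\Omega$.
\end{proof}

\subsection{Two further lemmata}

The first of them is a substitute for analytic continuation along a surface which is only $C^1$.

\begin{lemma}\label{L6}
Let $S$ be a connected $C^1$ surface. Suppose that every $p\in S$ is the center of a ball in which some solution $\varphi\not\equiv0$ of $\Delta\varphi+k^2\varphi=0$ vanishes on $S$. If $v$ is analytic in a neighborhood of $S$ and vanishes on a nonempty relatively open subset of $S$, then $v=0$ on $S$.
\end{lemma}

\begin{proof}
We first show that the set $\mathcal N=\{x\in S:v(x)=0\}$ has density $0$ or $1$ at \emph{every} point $p\in S$. These two properties do not depend on the $C^1$ chart. Take $p=0$ and write $S$ near $p$ as $x_3=g(x_1,x_2)$, with $g(0)=0$ and $\nabla g(0)=0$.

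Let $P$ be the lowest nonzero homogeneous term of the Taylor series of $\varphi$, and let $n$ be its degree. The polynomial $P$ is harmonic and vanishes for $x_3=0$. Its Cauchy data on this plane cannot both vanish, so $Q(\theta)=\partial_3P(\cos\theta,\sin\theta,0)$ is not identically zero. The set $\Theta=\{\theta\in\C:Q(\theta)\ne0\}$ is therefore connected. The function
\[
\Psi(s,\theta,\sigma)=s^{-n}\varphi(s\cos\theta,s\sin\theta,s\sigma)
\]
is holomorphic near $\{0\}\times\C\times\{0\}$, with $\Psi(0,\theta,0)=0$ and $\partial_\sigma\Psi(0,\theta,0)=Q(\theta)$. By the implicit function theorem, near $\{0\}\times\Theta\times\{0\}$ its zero set is a holomorphic graph $\sigma=\sigma(s,\theta)$. Hence
\[
v\bigl(s\cos\theta,s\sin\theta,s\sigma(s,\theta)\bigr)=\sum_{m\ge0}v_m(\theta)s^m
\]
with coefficients $v_m$ holomorphic in $\Theta$. Let $I\subset[0,2\pi]\cap\Theta$ be compact. Since $g(s\cos\theta,s\sin\theta)=o(s)$, we have $g(s\cos\theta,s\sin\theta)=s\sigma(s,\theta)$ for $\theta\in I$ and small $s>0$. So the series represents $v$ on the corresponding sector of $S$.

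If all $v_m$ vanish identically, then $\mathcal N$ contains such a sector for every $I$, and its density at $p$ is $1$. Otherwise, the first nonzero $v_m$ has only isolated zeros in $\Theta$. If $I$ avoids them, then $\mathcal N$ misses the sector for small $s>0$. The measure of $I$ can be arbitrarily close to $2\pi$, so the density is $0$.

Now suppose that both $\mathcal N$ and its complement have positive measure in some coordinate disc. Moving a small disc from a density point of $\mathcal N$ to a density point of the complement, we find an arbitrarily small closed disc, inside the given one, of which $\mathcal N$ fills exactly one half. Repeating this, we obtain nested discs of this kind which shrink to a point. The density of $\mathcal N$ at that point is neither $0$ nor $1$, a contradiction. Thus in every coordinate disc $\mathcal N$ has zero or full measure. Since $S$ is connected and $\mathcal N$ is closed and has interior points, $\mathcal N=S$.
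\end{proof}

In the last lemma we use a theorem of Logunov and Malinnikova \cite[Theorem 2.1]{LM}. Let $U$ solve $\operatorname{div}(a\nabla U)=0$ in a bounded domain, where $a$ is Lipschitz and bounded below by a positive constant, and let $|U|\le1$. Let $K'$ be a compact subset of the domain and let $e\subset K'$ have measure at least $m>0$. Then
\begin{equation}\label{LM}
\sup_{K'}|U|\le C\bigl(\sup_e|U|\bigr)^\kappa ,
\end{equation}
where $C$ and $\kappa\in(0,1)$ depend on $m$, but not otherwise on $e$, and not on $U$. The same estimate holds for $\Delta U+bU=0$ with a fixed real $b\in L^\infty$. Indeed, in every sufficiently small ball this equation has a positive $C^1$ solution $\phi$, and $\operatorname{div}(\phi^2\nabla(U/\phi))=0$. One applies \eqref{LM} first in a small ball containing a fixed portion of $e$, and then along finite chains of such balls. For complex $U$ one treats $\Re U$ and $\Im U$ separately.

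\begin{lemma}\label{L7}
Let the $C^\infty$ surfaces $S_1,S_2$ enclose $\Omega$ and bound the domains $G_1,G_2$, where $\ov{G_2}\subset G_1$. Then the identity $u_1=\ov{u_2}$ cannot hold on $S_1\times S_2$.
\end{lemma}

\begin{proof}
Suppose that it holds. For $\psi\in C^\infty(S_1)$ put
\[
U_1(x)=\int_{S_1}u_1(x,y)\psi(y)\,dS_y,\qquad U_2(x)=\int_{S_1}\ov{u_2(x,y)}\,\psi(y)\,dS_y,\qquad V=U_1-U_2 .
\]
The functions $U_1,U_2$ are continuous in $\R^3$. In $G_1$ they solve the homogeneous equations with coefficients $c_1$ and $\ov{c_2}$, and outside $\ov{G_1}$ the functions $U_1$ and $\ov{U_2}$ are radiating. In $E$ the function $V$ is given by the kernel $h_1-\ov{h_2}$, so it is analytic there, also across $S_1$. By our assumption and reciprocity, $V=0$ on $S_2$.

Let $\Lambda_j$ be the Dirichlet-to-Neumann map for radiating solutions outside $S_j$, and let $\nu$ be the outward normal. If $v$ solves $\Delta v+k^2cv=0$ near $\ov{G_1}$ with an admissible $c$, then
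\begin{equation}\label{layer}
v=\int_{S_1}u(\cdot,y)\psi(y)\,dS_y\ \text{ in }G_1,\qquad\text{where }\psi=(\partial_\nu-\Lambda_1)v .
\end{equation}
To see this, extend $v$ outside $G_1$ as the radiating solution with the same trace on $S_1$, and use uniqueness for the forward problem.

\emph{Case 1: $c_1$ and $c_2$ are real.} The real solutions of $\Delta v+k^2c_1v=0$ near $\ov{G_1}$ form an infinite dimensional space. By \eqref{layer}, so do the densities $\psi$ for which $U_1$ is real in $G_1$. For such $\psi$, the function $\Im U_2$ solves the equation with coefficient $c_2$ in $G_2$ and vanishes on $S_2$. This Dirichlet problem has a finite dimensional space of solutions. So there is an infinite dimensional real space of densities for which $U_1$ is real in $G_1$ and $U_2$ is real in $G_2$.

For these densities $\Im V=0$ in $G_2\cap E$, and hence in $E$. Therefore the radiating solution $U_1+\ov{U_2}$ is real outside $\ov{G_1}$. Its flux is zero, so it vanishes there. Since $U_1$ is real on $S_1$, we obtain $U_1+U_2=0$ on $S_1$, that is,
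\[
\int_{S_1}\Bigl(\frac{\cos kr}{2\pi r}+h_1(x,y)+\ov{h_2(x,y)}\Bigr)\psi(y)\,dS_y=0,\qquad x\in S_1 .
\]
The operator on the left is twice the harmonic single layer operator plus terms of lower order. It is elliptic of order $-1$, so its null space is finite dimensional. This is a contradiction.

\emph{Case 2: one of the coefficients is not real.} The assumption is symmetric in $c_1,c_2$, so let $\Im c_1\not\equiv0$. We shall estimate the absorption
\[
\mathcal E=\Bigl(\int_\Omega\Im c_1\,|U_1|^2\Bigr)^{1/2}
\]
from above and from below for a suitable sequence of densities.

Put $J=\Im u_0$ and $\mu=\psi\,dS+k^2\ov{\beta_2}U_2\,dx$, and write $J\mu=\int J(\cdot,y)\,d\mu(y)$. By \eqref{LS} and $\ov{u_0}=u_0-2iJ$,
\[
V=k^2\int_\Omega u_0(\cdot,t)\bigl(\beta_1U_1-\ov{\beta_2}U_2\bigr)(t)\,dt+2iJ\mu .
\]
The integral is a radiating solution in $E$, and $V=0$ on $S_2$. Hence $\partial_\nu V=2i(\partial_\nu-\Lambda_2)J\mu$ on $S_2$. Place the origin in $\Omega$ and fix $R$ with $\ov{G_1}\subset O_R$. Green's formula in $G_2$, the equality $U_1=U_2$ on $S_2$ and interior estimates for the Helmholtz solution $J\mu$ give
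\begin{equation}\label{energy}
k^2\mathcal E^2+k^2\int_\Omega\Im c_2\,|U_2|^2=-\Im\int_{S_2}\ov{U_1}\,\partial_\nu V\,dS\le C\sup_{S_2}|U_1|\,\sup_{O_R}|J\mu| .
\end{equation}

Let $v_{lm}(x)=j_l(k|x|)Y_l^m(x/|x|)$, where $j_l$ are the spherical Bessel functions and $Y_l^m$, $|m|\le l$, are orthonormal spherical harmonics. Given $N\ge1$, let $v$ lie in the span of the $(N+1)^2$ functions $v_{lm}$ with $l\le N$, and take $\psi=(\partial_\nu-\Lambda_1)v$. The measure $\mu$ depends linearly on $v$. So we can choose $v$ with $\|v\|_{L^2(O_R)}=1$ which satisfies the $N^2$ conditions
\[
\int\ov{v_{lm}}\,d\mu=0,\qquad l<N .
\]
Constants below do not depend on $N$. By interior estimates $\psi$ is uniformly bounded. Hence so are $U_1$ and $U_2$ in $O_R$, and so is the total variation of $\mu$. We have the addition formula $J(x,y)=k\sum_{l,m}v_{lm}(x)\ov{v_{lm}(y)}$ and the bound $|j_l(s)|\le s^l/(2l+1)!!$ for $s\geq0$. Only the terms with $l\ge N$ contribute to $J\mu$, so \eqref{energy} yields
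\begin{equation}\label{upper}
\mathcal E^2\le C\sum_{l\ge N}\frac{(2l+1)(kR)^{2l}}{((2l+1)!!)^2}\le\frac{C^{N}}{N!}.
\end{equation}

We turn to the lower bound. In $G_1$ we have $\Delta U_1+k^2(\Re c_1)U_1=-ik^2(\Im c_1)U_1$, and the right side has $L^2$ norm at most $C\mathcal E$. The coefficient $\Re c_1$ is admissible. The radiating solution of this inhomogeneous equation is thus bounded by $C\mathcal E$ in $H^2(O_R)$, and hence uniformly in $O_R$. Subtracting it from $U_1$, we get a uniformly bounded solution $U$ of $\Delta U+k^2(\Re c_1)U=0$ in $G_1$ with $|U-U_1|\le C\mathcal E$. Fix a set of positive measure on which $\Im c_1$ has a positive lower bound. By Chebyshev's inequality, $|U_1|\le C\mathcal E$ on at least half of this set. Applying \eqref{LM} to $U$, we obtain $\sup_K|U_1|\le C\mathcal E^\kappa$. By \eqref{layer} with $c=1$ and by \eqref{LS}, we have $v=(I-L_{c_1})U_1$ on $K$. Therefore
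\[
\sup_K|v|\le C\mathcal E^\kappa .
\]
On the other hand, the $v_{lm}$ are orthogonal in every ball centered at the origin, and $(2l+1)!!\,s^{-l}j_l(s)\to1$ as $l\to\infty$, uniformly for bounded $s$. So the $L^2$ norm of $v$ over a fixed ball $O_d\subset\Omega$ is at least $C^{-N}$. Thus $\mathcal E^\kappa\ge C^{-N}$, which contradicts \eqref{upper} for large $N$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $p\in S$. Lemma \ref{L4} with $\Sigma_1=\Sigma_2=\{x\in S:|x-p|<\omega/2\}$ gives a neighborhood $S_p$ of $p$ in $S$ such that
\begin{equation}\label{near}
w=0\quad\text{on }S_p\times S_p .
\end{equation}
By Lemma \ref{L2} it suffices to show that $w=0$ on $S\times S$. We may assume that $w\not\equiv0$ in $E\times E$.

If $w(\cdot,y)\not\equiv0$ for some $y\in S_p$, put $\varphi=w(\cdot,y)$. Otherwise $w=0$ on $E\times S_p$, and we put $\varphi=w(x,\cdot)$ with any $x\in E$ for which this function is not identically zero. In both cases $\varphi$ is a nontrivial solution of the Helmholtz equation in the connected set $E$, and it vanishes on $S_p$. Since $p$ is arbitrary, $S$ satisfies the hypothesis of Lemma \ref{L6}.

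Now fix $y\in S$. By \eqref{near}, the analytic function $w(\cdot,y)$ vanishes on $S_y$. By Lemma \ref{L6} it vanishes on all of $S$. \qed

\section{Proof of Theorem \ref{T2}}

(a) Continuing $|u_1|^2-|u_2|^2$ analytically, first in $x\in S_1\setminus\{y\}$ and then in $y\in S_2\setminus\{x\}$, we obtain \eqref{data} with $\Gamma_j=S_j$. By Lemma \ref{L2} it suffices to show that $w=0$ on the connected analytic manifold $S_1\times S_2$. If $S_1$ and $S_2$ have a common point, this follows from Lemma \ref{L4} and analyticity.

Let the surfaces be disjoint. Both are connected and enclose $\Omega$, so one lies inside the other. By reciprocity we may assume that $S_2$ lies inside $S_1$. By \eqref{incl}, the compact surface $S_1$ is covered by finitely many irreducible components of $Y(S_2)$. They are closed, so one of them, say $Z$, contains a nonempty open piece $\Gamma$ of $S_1$. By Lemma \ref{L5} the set $(S_2)_Z$ is not empty. By Lemma \ref{L3} it is open in $S_2$, and $A=B=0$ on $\Gamma\times(S_2)_Z$. Hence $A=B=0$ on $S_1\times S_2$.

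The distance $r$ is not constant on $S_1\times S_2$, so the analytic function $\cos kr$ is nonzero on a dense subset. By \eqref{alt},
\[
\Re h_1=\Re h_2,\qquad(\Im h_1-\Im h_2)(\Im h_1+\Im h_2)=0\qquad\text{on }S_1\times S_2 .
\]
One of the two analytic factors vanishes identically. Thus either $u_1=u_2$ or $u_1=\ov{u_2}$ on $S_1\times S_2$. Lemma \ref{L7} excludes the second possibility.

\medskip
(b) Let $F=|u_1|^2-|u_2|^2$. If $F(\cdot,y)\equiv0$ in $E\setminus\{y\}$ for every $y\in S_2$, then Theorem \ref{T1} applies with $S=S_2$. Otherwise, by continuity, there are two distinct points $y\in S_2$ with $F(\cdot,y)\not\equiv0$. Every point of $S_1$ differs from one of them. So $S_1$ lies locally in the zero set of a nontrivial analytic function, and this zero set has dimension two. By a theorem of Malgrange \cite[Chapter VI, Proposition 3.11]{M}, a $C^\infty$ manifold contained in a real analytic set of the same dimension is an analytic manifold. Hence $S_1$ is analytic.

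In the same way, either Theorem \ref{T1} applies with $S=S_1$, or $S_2$ is analytic. If both surfaces are analytic, we use part (a). \qed

\section{Proof of Theorem \ref{T3}}

The constants $C,\alpha>0$ may change from line to line. We first need bounds which are uniform in $c$. The set of admissible $c$ with $\|c\|_{L^\infty}\le M$ is sequentially compact in the weak-$*$ topology. Let $c^{(n)}\to c$ in this set. By the Arzel\`a--Ascoli theorem the operators $L_{c^{(n)}}$ are collectively compact in $C(K)$, and they converge strongly to $L_c$. Since $I-L_c$ is invertible, the inverses $(I-L_{c^{(n)}})^{-1}$ are uniformly bounded and converge strongly to $(I-L_c)^{-1}$ \cite[Chapter 10]{Kr}. In view of \eqref{LS} and Lemma \ref{L1}, this has two consequences.

\begin{itemize}
\item[(i)] The functions $\Re h_j$, $\Im h_j$, $A$, $B$ extend holomorphically to a fixed complex neighborhood of $S\times S$, and are bounded there by $C$.
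\item[(ii)] For a fixed $p\in S$, we have $\Im h_j\ge C^{-1}$ and $\cos kr\ge1/2$ in a fixed neighborhood of $(p,p)$.
\end{itemize}

We use the following standard consequence of the two constants theorem. Suppose that analytic functions on a connected analytic manifold extend, with a common bound, to a fixed complex neighborhood of each point. If they are $O(\varepsilon^\alpha)$ on a fixed nonempty open set, then they are $O(\varepsilon^{\alpha'})$ on any fixed compact set, with some $\alpha'>0$. We refer to this as propagation.

Since $r|u_j|\le C$, the data and \eqref{AB} give $|A+rB|\le C\varepsilon$ on $\Gamma_1\times\Gamma_2$. By propagation, $A+rB=O(\varepsilon^\alpha)$ on any fixed compact subset of the connected manifold $\{(x,y)\in S\times S:x\ne y\}$.

Let $\Phi$ be a local analytic parametrization of $S$ with $\Phi(0)=p$. For $a\in\R^2$ and $s\in\R$ with $|a|,|s|<s_0$, and for $\theta\in\R/2\pi\mathbb Z$, put
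\[
y=\Phi(a),\qquad x=\Phi\bigl(a+s(\cos\theta,\sin\theta)\bigr).
\]
If $s_0$ is small, then (ii) holds at all these pairs, and $r=|s|\,g(a,s,\theta)$ with a positive analytic function $g$. The function $A+sgB$ is analytic in $(a,s,\theta)$, with uniform bounds by (i). It equals $A+rB$ for $s>0$ and $A-rB$ for $s<0$. We know that it is $O(\varepsilon^\alpha)$ on the set
\[
\mathcal O=\{|a|<s_0/2,\ s_0/4<s<s_0/2\}.
\]
By propagation it is $O(\varepsilon^\alpha)$ for all $|a|,|s|\le s_0/2$. The parameters $(a,s,\theta)$ and $(a,-s,\theta+\pi)$ give the same pair $(x,y)$. So both $A+rB$ and $A-rB$ are $O(\varepsilon^\alpha)$ on the open subset of $S\times S$ corresponding to $\mathcal O$. There $r$ is bounded below, and hence $A$ and $B$ are $O(\varepsilon^\alpha)$. From \eqref{AB} and (ii) we get $\Re w=O(\varepsilon^\alpha)$ on this set. The identity
\[
B=\Re w\,\Re(h_1+h_2)+\Im w\,\Im(h_1+h_2)
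\]
and (ii) then give $\Im w=O(\varepsilon^\alpha)$. One more propagation yields $|w|\le C\varepsilon^\alpha$ on $S\times S$, which is the first estimate.

The exterior Dirichlet problem is well posed for continuous boundary data \cite[Chapter 3]{CK}. Using this in $x$ and then in $y$, with $S\subset O_R$, we obtain $\delta\le C\varepsilon^\alpha$ in Lemma \ref{L2}. For small $\varepsilon$, the second estimate follows from \eqref{log} with $\tau$ equal to a small multiple of $|\log\varepsilon|$. For the remaining $\varepsilon$ it follows from $\|c_j\|_{L^\infty}\le M$. \qed

\end{document}
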